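# Growth of Pinned Interfaces at Any Diffusion Rate in the Active Ising Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong alignment pins the interfaces between counter-propagating domains of the active Ising model. Woo and Noh found that these interfaces grow and prevent polar order when the diffusion rate $D$ is small compared with the self-propulsion rate $v$, and left the opposite regime open. We treat that regime exactly in the limit of high density and strong alignment. We prove that the barrier for reversing a site is fixed by its mean occupation. At the tip of a straight pinned interface, the growth barrier is lower than the shrink barrier for every $D/v$, every length, and every domain shape behind the tip, and we find the optimal bound on their ratio. For a fixed lattice and large $D/v$ we also obtain the steady state. It is governed by a long-range antiferromagnetic Hamiltonian, which the polar ordered states maximize. On lattices of even length, the steady state is an array of spanning pinned interfaces without polar order.

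---

*Introduction* – Aligning self-propelled particles can sustain polar order in two dimensions [1,2]. The active Ising model (AIM) was introduced as a tractable flocking model with discrete symmetry [3]. Its ordered phase was later found to be metastable against counter-propagating droplets [4], an instability that continuous symmetry can suppress [5].

Woo and Noh [6] discovered that the droplets stop traveling when the alignment is strong. Opposing domains then exchange particles across an immobile pinned interface (PI). A PI is the two-dimensional counterpart of the asters of Benvegnen *et al.* [7], who solved the zero-temperature dynamics of one aster in one dimension and found a lifetime exponential in its size. Pinning has since been reported in the active Potts model [8].

Once droplets are pinned, the fate of polar order depends on whether PIs lengthen or shorten. Reference [6] gave an approximate two-column theory for $D/v\ll1$, in which growth dominates, and confirmed this dominance numerically up to $D/v=1$. Does shrinking take over at larger $D/v$, and does polar order return?

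This Letter answers both questions negatively in the limit of high density and strong alignment. We first derive the activation barriers from the microscopic dynamics. We then compare growth and shrink for arbitrary $D/v$. Finally, we determine the steady state of a finite system at large $D/v$. No closure approximation is used. Technical steps are proved in the Supplemental Material (SM), and the scope of the limit is discussed in the last section.

*Active Ising model* – We use the rates of Ref. [6] in continuous time. There are $N=\rho_0V$ particles with spins $s=\pm1$ on a periodic lattice of $V=L_xL_y$ sites, with $L_x,L_y\ge3$. A particle hops to each neighbor at rate $D>0$, makes an additional step $s\mathbf e_x$ at rate $v>0$, and flips at rate $e^{-\beta s m_{\mathbf r}/\rho_{\mathbf r}}$. Here $\rho_{\mathbf r}$ and $m_{\mathbf r}$ are the occupation and magnetization of its site. We write $u=v/D$.

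We take $N\to\infty$ at fixed lattice size and fixed large $\beta$. The notation $X\asymp e^{-Nb}$ means that, for any $\epsilon>0$ and any sufficiently large $\beta$, we have $|N^{-1}\ln X+b|<\epsilon$ for all large $N$.

*Activation barriers* – At large $\beta$, a crowded site quickly converts incoming particles to its majority spin $\sigma_{\mathbf r}$. While the pattern $\sigma=\{\sigma_{\mathbf r}\}$ persists, the particles move almost as independent walkers with generator

$$
\mathcal L_\sigma f(\mathbf r)=D\Delta f(\mathbf r)+v\,[f(\mathbf r+\sigma_{\mathbf r}\mathbf e_x)-f(\mathbf r)],\tag{1}
$$

where $\Delta$ is the lattice Laplacian. The occupations relax to $N\pi^\sigma_{\mathbf r}$, where $\pi^\sigma$ is the stationary distribution of one walker.

A site can reverse when a fluctuation nearly empties it. This extends the rare-fluctuation picture of aster dissolution [7] to arbitrary patterns. Let $\sigma^{\mathbf r}$ be $\sigma$ with site $\mathbf r$ reversed. We call a transition between the relaxed states of $\sigma$ and $\sigma^{\mathbf r}$ *direct* if no other site is depleted on the way. For every $D/v$, its rate is

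$$
W(\sigma\to\sigma^{\mathbf r})\asymp e^{-Nb(\sigma,\mathbf r)},\qquad b(\sigma,\mathbf r)=-\ln(1-\pi^\sigma_{\mathbf r}).\tag{2}
$$

SM A gives the precise definitions and proves matching upper and lower bounds. When $\pi^\sigma_{\mathbf r}\ll1$, the exponent $Nb$ is simply the mean occupation of the site.

Let $M$ be the last negative site at the tip of a PI in a positive background, and $M'$ the positive site just beyond it. The PI shrinks when $M$ reverses and grows when $M'$ reverses. The barriers are $b_s=b(\sigma,M)$ and $b_g=b(\sigma,M')$. In the notation of Ref. [6], $Nb_{g,s}=l/l_{g,s}$ for a PI of length $l$.

That work considered a sudden invasion during a time $e^{-\beta}$ and obtained $l_g\simeq2ve^{-\beta}/\rho_0$ and $l_s\simeq8De^{-\beta}/\rho_0$. Inserting its estimates of the two occupations into Eq. (2) gives instead $l_g\simeq2/\rho_0$ and $l_s\simeq4D/(\rho_0v)$. Emptying a site is thus the faster mechanism at large $\beta$.

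*Growth and shrink of pinned interfaces* – At large $D/v$ the density varies over many columns and depends on the shape of the domain behind the PI. We therefore compare $b_g$ and $b_s$ without specifying that shape.

Let $A$ be the set of negative sites, and put $M=(0,0)\in A$ and $M'=(0,1)$. We assume only that

$$
A\subset\{(x,y):x\ge0,\ y\le0\}.\tag{3}
$$

This covers a straight PI of any length with an arbitrary wake, which may have holes or detached pieces. We hold $A$ fixed and take $L_x$ and $L_y$ large.

Reversing a site $\mathbf z$ redirects a current $v\pi_{\mathbf z}$ from $\mathbf z+\mathbf e_x$ to $\mathbf z-\mathbf e_x$. Treating these dipoles as sources in the ordered background, we can write the stationarity condition exactly as

$$
\pi_{\mathbf r}=\frac1V+v\sum_{\mathbf z\in A}\pi_{\mathbf z}B_L(\mathbf r-\mathbf z),\qquad
B_L(\mathbf r)=\frac1V\sum_{\mathbf k\ne0}\frac{2i\sin k_x}{\omega(\mathbf k)}e^{i\mathbf k\cdot\mathbf r},\tag{4}
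$$

with $\omega=D(4-2\cos k_x-2\cos k_y)+v(1-e^{-ik_x})$. Since $\operatorname{Im}\omega=v\sin k_x$, the summand is bounded by $2/v$, and the sum converges to an integral as $L_x,L_y\to\infty$. Writing $1/\omega=\int_0^\infty e^{-\omega t}dt$, the limit is

$$
B(x,y)=\int_0^\infty[p_t(x+1)-p_t(x-1)]\,q_t(y)\,dt.\tag{5}
$$

The two propagators are

$$
p_t(x)=e^{-(2D+v)t}\lambda^xI_{|x|}(2D\lambda t),\qquad q_t(y)=e^{-2Dt}I_{|y|}(2Dt),
$$

where $\lambda=\sqrt{1+u}$ and $I_n$ is the modified Bessel function.

Subtracting Eq. (4) at $M'$ from Eq. (4) at $M$ gives

$$
\pi_M-\pi_{M'}=v\sum_{\mathbf z\in A}\pi_{\mathbf z}K_L(\mathbf z).\tag{6}
$$

For $\mathbf z=(n,-j)$ with $n,j\ge0$, the kernel converges to

$$
K(\mathbf z)=\int_0^\infty[p_t(1-n)-p_t(-1-n)]\,[q_t(j)-q_t(j+1)]\,dt.\tag{7}
$$

The function $I_n$ decreases strictly with $n\ge0$, so the second bracket is positive. The first is a positive multiple of $\lambda^2I_{|n-1|}-I_{n+1}$, which is positive because $\lambda>1$. Hence every term in Eq. (6) is positive on a large lattice.

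Keeping only $\mathbf z=M$ gives $\pi_{M'}\le[1-vK_L(\mathbf 0)]\pi_M$. Convexity of $-\ln(1-\pi)$ then gives $b_g/b_s\le\pi_{M'}/\pi_M$. In the limit of a large lattice we obtain our first main result:

$$
\boxed{\ \frac{b_g}{b_s}\le1-\kappa(u)<1\quad\text{for every }D/v,\ }\tag{8}
$$

where $\kappa=vK(\mathbf 0)$, or explicitly

$$
\kappa(u)=\frac{u^2}{\lambda}\int_0^\infty e^{-(4+u)\tau}I_1(2\lambda\tau)\,[I_0(2\tau)-I_1(2\tau)]\,d\tau.\tag{9}
$$

Growth is therefore faster than shrinking by a factor exponential in the tip occupation. The constant is optimal, since equality holds for $A=\{M\}$. Its limiting forms are

$$
\kappa\simeq1-\frac{7D}{v}\quad(D\ll v),\qquad
\kappa\simeq\Big(\frac1\pi-\frac14\Big)\frac{v^2}{D^2}\quad(D\gg v).\tag{10}
$$

The first follows from the power series of $I_n$. For the second, the integral at $u=0$ equals $[a(1,1)-a(1,0)]/4$, where the potential kernel of the square lattice has $a(1,0)=1$ and $a(1,1)=4/\pi$ [9]. Diffusion weakens the bias toward growth but never reverses it.

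A related inequality holds without condition (3). Let $A$ be any finite set, and let $\mathbf r\notin A$ be a site such that no point of $A$ has a smaller $x$ coordinate. Then, for every $D/v$ and all sufficiently large lattices,

$$
b(A,\mathbf r)<b(A\cup\{\mathbf r\},\mathbf r).\tag{11}
$$

The reason is that a walker is more likely to reach $\mathbf r$ from upstream than from downstream (SM B). Each step that extends the leftmost column of a domain is thus exponentially faster than its reverse. This includes the first step from $A=\emptyset$, so the barriers show no critical length.

*Steady state at large diffusion* – We now allow all $2^V$ patterns on a fixed lattice. The stationary distribution of Eq. (1) can be written as

$$
\pi^\sigma_{\mathbf r}=\frac{Z_{\mathbf r}(\sigma)}{Z(\sigma)},\qquad Z=\sum_{\mathbf r}Z_{\mathbf r},
$$

where $Z_{\mathbf r}$ is the determinant of $-\mathcal L_\sigma$ with row and column $\mathbf r$ deleted. The spin $\sigma_{\mathbf r}$ enters only the deleted row. Consequently, for every $D/v$,

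$$
\frac{\pi^\sigma_{\mathbf r}}{\pi^{\sigma^{\mathbf r}}_{\mathbf r}}=\frac{Z(\sigma^{\mathbf r})}{Z(\sigma)}.\tag{12}
$$

The same observation yields potential functions for games in which each node controls its own stationary probability [10].

The sum $Z$ is the product of the nonzero eigenvalues of $-\mathcal L_\sigma$. To expand it, write $\mathcal L_\sigma=\mathcal L_0+v\sigma\partial_x$, where $\partial_x$ is the centered difference and $\mathcal L_0=D\Delta+(v/2)\Delta_x$. Let $G_0$ be the inverse of $-\mathcal L_0$ on the nonzero modes. Then

$$
\ln Z=\text{const}+\operatorname{tr}\ln(1-v\sigma\partial_xG_0).
$$

The kernel of $v\partial_xG_0$ is odd and equals $ug+O(u^2)$, with

$$
g(\mathbf r)=\frac1V\sum_{\mathbf k\ne0}\frac{i\sin k_x\;e^{i\mathbf k\cdot\mathbf r}}{4-2\cos k_x-2\cos k_y}.\tag{13}
$$

Oddness makes the first-order trace vanish and fixes the sign of the second. We find $\ln Z=\text{const}+u^2H+O(u^3)$, where

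$$
H(\sigma)=\frac12\sum_{\mathbf r,\mathbf r'}g(\mathbf r-\mathbf r')^2\,\sigma_{\mathbf r}\sigma_{\mathbf r'}.\tag{14}
$$

Since $\pi^\sigma_{\mathbf r}=1/V+O(u)$, we have $db/d\ln\pi=1/(V-1)+O(u)$. With $E=u^2H/(V-1)$, Eq. (12) becomes

$$
b(\sigma,\mathbf r)+E(\sigma)=b(\sigma^{\mathbf r},\mathbf r)+E(\sigma^{\mathbf r})+O(u^3).\tag{15}
$$

This is detailed balance for the barriers, up to $O(u^3)$.

In SM C we show that indirect transitions are negligible at small $u$ and deduce our second main result. For each lattice there are constants $u_0,C>0$ with the following property. If $0<u<u_0$, $\beta$ is sufficiently large, and $N\to\infty$, the steady-state probability of the relaxed state $\sigma$ satisfies

$$
\boxed{\ \Big|\frac1N\ln P(\sigma)+\frac{u^2}{V-1}\,[H(\sigma)-H_{\min}]\Big|\le Cu^3.\ }\tag{16}
$$

Configurations that are not relaxed in any pattern have exponentially small total probability.

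All couplings in Eq. (14) are antiferromagnetic, although the microscopic alignment is ferromagnetic. On a large lattice they decay as $x^2/(4\pi^2|\mathbf r|^4)$. The polar ordered patterns *maximize* $H$, so to this order they are the least probable of all patterns.

For every even $L_x\ge4$, we prove in SM D that $H$ has exactly two minimizers,

$$
\sigma_{(x,y)}=\pm(-1)^x.\tag{17}
$$

For small $u$, the energy gap above them exceeds the error in Eq. (16), so their total probability tends to one. In these patterns each positive column faces a negative one, forming $L_x/2$ spanning PIs. Every site has the same incoming and outgoing rate $4D+v$, so $\pi^\sigma$ is uniform and the magnetizations cancel. For even $L_x\ge4$ and every sufficiently large $D/v$, it follows that

$$
\lim_{\beta\to\infty}\ \limsup_{N\to\infty}\ \Big\langle\frac1N\Big|\sum_{\mathbf r}m_{\mathbf r}\Big|\Big\rangle_{ss}=0.\tag{18}
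$$

*Discussions* – At high density and strong alignment, no value of $D/v$ makes shrinking dominant at the tip of a straight PI, and making $D/v$ large does not restore polar order. The two results share a mechanism. A site keeps its orientation longer when it holds more particles, and it holds more when it points against the surrounding flow.

The results have three limitations.

1. They concern exponents at high density. The threshold lengths measured in Ref. [6] at $\rho_0=4$ and $\beta=5$ do not conflict with Eq. (8). For the shortest PIs at large $D/v$, the exponents differ only by an amount of order $\rho_0v^2/D^2$, and prefactors or finite-$\beta$ corrections can outweigh it.
2. Equations (8) and (11) compare elementary rates, as Ref. [6] does. They do not determine the long-time shape of a growing domain.
3. The constant $u_0$ depends on the lattice, so Eq. (16) describes systems small compared with $D/v$. The dense array (17) differs from the widely spaced PIs seen at small $D/v$ [6].

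The crossover between these two steady states, and the limit of infinite size at fixed $\rho_0$ and $\beta$, remain open.

**References**

[1] T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen, and O. Shochet, Phys. Rev. Lett. **75**, 1226 (1995).

[2] J. Toner and Y. Tu, Phys. Rev. Lett. **75**, 4326 (1995).

[3] A. P. Solon and J. Tailleur, Phys. Rev. Lett. **111**, 078101 (2013); Phys. Rev. E **92**, 042119 (2015).

[4] B. Benvegnen *et al.*, Phys. Rev. Lett. **131**, 218301 (2023).

[5] O. Granek, H. Chaté, Y. Kafri, S. Ro, A. Solon, and J. Tailleur, arXiv:2602.16865.

[6] C.-U. Woo and J. D. Noh, *Motility-Induced Pinning in Flocking System with Discrete Symmetry*, arXiv:2403.10106.

[7] B. Benvegnen, H. Chaté, P. L. Krapivsky, J. Tailleur, and A. Solon, Phys. Rev. E **106**, 054608 (2022).

[8] S. Chatterjee, M. Karmakar, M. Mangeat, H. Rieger, and R. Paul, Phys. Rev. E **112**, 064115 (2025).

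[9] F. Spitzer, *Principles of Random Walk* (Springer, 1976).

[10] R. Cominetti, M. Quattropani, and M. Scarsini, *The Buck-Passing Game*, arXiv:1808.03206.

[11] M. I. Freidlin and A. D. Wentzell, *Random Perturbations of Dynamical Systems* (Springer, 2012), Chap. 6.

[12] T. Lindvall, *Lectures on the Coupling Method* (Wiley, 1992).

[13] J. M. Luttinger and L. Tisza, Phys. Rev. **70**, 954 (1946).

---

# Supplemental Material

## A. Rate of a direct transition

We use the excursion method of Freidlin and Wentzell [11]. Fix the lattice, $D$ and $v$, and let $\Gamma=4D+v$. Given the accuracy $\epsilon$, we choose, in this order, $\eta$ small, $T$ large, $\gamma$ small, $\delta$ small, and $\beta$ large. Then $N\to\infty$.

The time $T$ is chosen so that the propagator of Eq. (1) obeys $\sum_{\mathbf r}|P^\sigma_t(\mathbf z,\mathbf r)-\pi^\sigma_{\mathbf r}|\le\eta/4$ for all $\sigma$, all $\mathbf z$, and $t\ge T/4$. A probability is *negligible* if it is below $e^{-K_0N}$, where $K_0$ is a fixed constant well above all the barriers considered.

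Let $k_{\mathbf r}$ count the particles at $\mathbf r$ with spin $-\sigma_{\mathbf r}$. We use three definitions:

- A configuration is *aligned* with $\sigma$ if all $k_{\mathbf r}\le\delta N$.
- It is *relaxed* in $\sigma$ if also $\sum_{\mathbf r}|\rho_{\mathbf r}/N-\pi^\sigma_{\mathbf r}|\le\eta$.
- A site is *depleted* if $\rho_{\mathbf r}\le\gamma N$.

We observe the system at multiples of $T$. An *excursion* runs from one relaxed observation to the next. The quantity $TW(\sigma\to\sigma^{\mathbf r})$ is the probability that an excursion from $\sigma$ ends in $\sigma^{\mathbf r}$ without depleting any site other than $\mathbf r$. All bounds are uniform in the initial relaxed configuration.

**1. Independent walkers.** Start from an aligned configuration, and stop at the first depletion or at time $2T$. While $k_{\mathbf r}\le2\delta N\le\rho_{\mathbf r}/4$, each minority particle flips at a rate of at least $e^{\beta/2}$. New ones appear, by hopping or flipping, at a total rate of at most $(\Gamma+1)N$.

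Thus $k_{\mathbf r}$ is dominated by an immigration–death process. Each of its at most $\delta N$ initial members survives to time $t$ with probability $\exp(-te^{\beta/2})$. The number of living immigrants is Poisson, with mean at most $(\Gamma+1)Ne^{-\beta/2}$. We apply binomial and Poisson tail bounds, with a union bound over the $O(N)$ immigration times. For large $\beta$, up to a negligible probability, $k_{\mathbf r}\le2\delta N$ until we stop, and $k_{\mathbf r}\le\delta N$ at the observation times.

Now pair each particle with a walker obeying Eq. (1) and driven by the same hopping clocks. These walkers are independent. A pair can first separate only when the particle self-propels while in the minority, which happens at a total rate of at most $2Vv\delta N$. For small $\delta$, at most $\gamma N$ pairs separate, up to a negligible probability.

**2. Cost of depletion.** Consider $N$ independent events whose average probability is at least $w$, and let $S$ be the number that occur. Markov's inequality for $\alpha^S$, followed by the arithmetic–geometric mean inequality, gives

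$$
\Pr(S\le\alpha N)\le\alpha^{-\alpha N}[1-(1-\alpha)w]^N.\tag{S1}
$$

The $N$th root of the right side tends to $1-w$ as $\alpha\to0$.

Choose a time grid so fine that more than $\gamma N$ hops in one grid interval have negligible probability. If $\mathbf r$ is the first site to be depleted, it then holds at most $3\gamma N$ walkers at some grid time. The mean number of walkers there is at least $N(\pi^\sigma_{\mathbf r}-\eta)$. This holds at all times after a relaxed start, and at times $t\ge T$ after any start. Equation (S1) gives

$$
\Pr(\text{the first depletion is at }\mathbf r)\le(1-\pi^\sigma_{\mathbf r})^Ne^{\epsilon N/2}.\tag{S2}
$$

The bound applies to depletion during $[0,T]$ from a relaxed start, and during $[T,2T]$ from an aligned start.

**3. Recovery.** Suppose that $\sigma_{\mathbf r}m_{\mathbf r}\ge0$ at every site, so that either sign is allowed at an empty or tied site. We claim that, at any prescribed time in $[T/3,T]$, the system is relaxed in $\sigma$ with probability at least $e^{-O(N/\beta)}$. We construct the event in three stages.

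(a) During a time $e^{-2\beta}$, move and flip $O(N/\beta^2)$ particles from the most populated site so that $\sigma_{\mathbf r}m_{\mathbf r}\ge N/\beta^2$ everywhere. Each needs a bounded number of moves, whose rates are at least $\min(D,e^{-\beta})$. The total event rate is at most $N(\Gamma+e^\beta)$. The probability that exactly these moves occur, in any interleaving, is therefore at least $e^{-O(N/\beta)}$.

(b) During a time $3/\beta$, forbid all hops and all flips away from $\sigma$. Their total rate is at most $(\Gamma+1)N$, so this costs another factor $e^{-O(N/\beta)}$. As $N\to\infty$, the remaining flips drive $\mu=\sigma_{\mathbf r}m_{\mathbf r}/\rho_{\mathbf r}$ according to $\dot\mu=(1-\mu)e^{\beta\mu}$. It reaches $1/2$ within a time $2/\beta$. After that, $1-\mu$ decays at a rate of at least $e^{\beta/2}$ and ends below $e^{-\beta}$.

(c) Let the system run freely. With probability tending to one, the particles that never hop keep every occupation above $\gamma'N$, where $\gamma'=e^{-\Gamma T}/(2\beta^2)$. Repeat step 1 with $\gamma'$ and $\delta'=e^{-\beta/4}$. Since $e^{-\beta/2}\ll\delta'\ll\gamma'$, its conclusions hold with probability tending to one. The law of large numbers for the walkers then gives a relaxed configuration, which proves the claim.

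Along this construction, a site that starts with $cN$ particles retains at least $ce^{-\Gamma T}N/2$, for any fixed $c>0$.

Every configuration satisfies the hypothesis for some $\sigma$. The mean time to the next relaxed observation is therefore at most $e^{O(N/\beta)}$ from any starting point.

**4. Upper bound.** By step 1, alignment persists until a site is depleted, up to a negligible probability per observation interval. In a direct transition that site must be $\mathbf r$. We use Eq. (S2) for the first interval. For each later interval we use it again, starting one observation earlier. Summing over intervals multiplies the bound by the mean length of an excursion, which step 3 controls. Hence $W\le(1-\pi^\sigma_{\mathbf r})^Ne^{\epsilon N}$.

**5. Lower bound.** The probability that no walker is at $\mathbf r$ at time $T/2$ is at least $(1-\pi^\sigma_{\mathbf r}-\eta)^N$. Conditioned on this event, the walkers remain independent. At any earlier time, their mean number at a site $\mathbf z\ne\mathbf r$ is at least

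$$
N(\pi^\sigma_{\mathbf z}-\eta)\inf_{t\ge0}[1-P^\sigma_t(\mathbf z,\mathbf r)]\ge2cN,
$$

where $c>0$ does not depend on $T$ or $\gamma$. The law of large numbers and step 1 now apply. With conditional probability tending to one, $\mathbf r$ is depleted by time $T/2$ while every other site still holds at least $cN$ particles.

During the time $\gamma$ that follows this depletion, require each particle at $\mathbf r$ to hop upward once, and forbid all other hops. This has probability at least $(D\gamma)^{\gamma N}e^{-\Gamma\gamma N}$. The other sites lose no particles and keep their majorities, by the argument of step 1.

Site $\mathbf r$ is now empty, so step 3 applies with the pattern $\sigma^{\mathbf r}$. It yields a relaxed state at time $T$ without depleting another site. Multiplying the probabilities gives $W\ge(1-\pi^\sigma_{\mathbf r})^Ne^{-\epsilon N}$. This proves Eq. (2).

## B. Domains of arbitrary shape

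On the infinite lattice, the walker with a finite negative set $A$ is transient. Let $G^A$ be its Green function, and define

$$
U_Af(\mathbf z)=v\,\mathbf 1_A(\mathbf z)\,[f(\mathbf z-\mathbf e_x)-f(\mathbf z+\mathbf e_x)].
$$

The resolvent identity $G^A=G^\emptyset(1+U_AG^A)$ shows that $1-U_AG^\emptyset$ has inverse $1+U_AG^A$. The finite linear system (4) on $A$ therefore has a nonsingular limit, and $V\pi$ converges to the row vector $\phi^A$ solving $\phi^A=\mathbf 1+\phi^AU_AG^\emptyset$. This vector is a nonzero, nonnegative invariant measure of an irreducible walk, so it is strictly positive.

For $A'=A\cup\{\mathbf r\}$, the same identity gives $\phi^{A'}=\phi^A+\phi^{A'}U_{\{\mathbf r\}}G^A$. Evaluating at $\mathbf r$,

$$
\frac{\phi^A_{\mathbf r}}{\phi^{A'}_{\mathbf r}}=1-vG^A(\mathbf r,\mathbf r)\,[h(\mathbf r-\mathbf e_x)-h(\mathbf r+\mathbf e_x)],\tag{S3}
$$

where $h(\mathbf z)$ is the probability of ever reaching $\mathbf r$ from $\mathbf z$ in the pattern $A$.

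We show that the bracket is positive by a reflection coupling [12]. Put $\mathbf r$ at the origin, so that all sites with negative abscissa are positive. Start two walkers at $x=-1$ and $x'=1$, and give them the same vertical steps. Couple their horizontal steps as follows:

- If $|x|<x'$, they move independently.
- If $x=-x'<0$, their diffusive steps are mirror images and they self-propel simultaneously. The left walker then self-propels toward the column $x=0$.
- Once they meet, they move together.

These rules preserve $|x|\le x'$ until the meeting. The right walker can therefore reach the origin only together with the left one, so $h(-\mathbf e_x)\ge h(\mathbf e_x)$.

The inequality is strict. With positive probability, the walkers move to a row above $A$ and the origin, self-propel once to $x=0$ and $x'=2$, and return to $y=0$. The left walker has then hit the origin, and the right walker can still escape without doing so. Thus the ratio (S3) is less than one, which proves Eq. (11).

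## C. Steady-state weights

**1. Unrelaxed configurations.** By steps A1 and A2 and Hoeffding's inequality, an excursion lasts more than one interval with probability at most $e^{-c'N}$. The constant $c'>0$ is independent of $\beta$. Its mean remaining duration is at most $e^{O(N/\beta)}$. For large $\beta$, unrelaxed configurations therefore have exponentially small stationary probability.

**2. Indirect transitions.** Let $b_1=-\ln(1-1/V)$, and fix $b_2$ with

$$
b_1<b_2<-\ln\Big(1-\frac{3}{2V}\Big).
$$

We show that, for small $u$, an excursion depletes two distinct sites with probability at most $e^{-Nb_2}$.

Divide time into blocks of length $t_*/D$, with $t_*$ large and independent of $u$. The number of self-propulsion steps in three blocks is Poisson with mean $3ut_*N$. For small $u$, up to a negligible probability, all but an arbitrarily small fraction of the particles follow independent symmetric walks during these blocks, whatever the spins do.

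The mean profile of these walks is nearly uniform after one block. It is nearly uniform from the outset if the start is relaxed. Their propagator obeys $P_t(\mathbf r,\mathbf r')\le P_t(\mathbf r,\mathbf r)$, and hence $P_t(\mathbf r,\mathbf r')\le1/2$ for $\mathbf r'\ne\mathbf r$. Up to an arbitrarily small error, the average probability of being at $\mathbf r$ at time $t$ or at $\mathbf r'$ at time $t'\ge t$ is

$$
\frac{2-P_{t'-t}(\mathbf r,\mathbf r')}{V}\ge\frac{3}{2V}.
$$

By Eq. (S1) on a fine time grid, two depletions in the same or adjacent blocks have an exponent larger than $b_2$. If a full block separates them, the Markov property gives an exponent arbitrarily close to $2b_1$, which also exceeds $b_2$. Summing over the blocks of an excursion contributes only a factor $e^{O(N/\beta)}$. This proves the bound.

**3. Sum over trees.** Successive relaxed observations form a Markov chain. Its stationary law is that of the AIM conditioned on being relaxed. Average its transition probabilities within each pattern using this law. The result is a stochastic matrix on patterns whose stationary vector is proportional to $P(\sigma)$.

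Take $\epsilon=u^3$. Since $b(\sigma,\mathbf r)=b_1+O(u)<b_2$, the entries for single-site changes have exponents $b(\sigma,\mathbf r)+O(u^3)$. All other off-diagonal entries have exponents of at least $b_2$.

The Markov chain tree theorem [11] states that the stationary weight of a state $\sigma_0$ is proportional to a sum over the spanning trees directed toward $\sigma_0$. Each tree contributes the product of the transition probabilities on its edges. Here every tree has $2^V-1$ edges. For small $u$, a tree containing a multisite edge therefore has a larger exponent than any tree of single-site edges.

In a tree of single-site edges, every pattern except $\sigma_0$ has one outgoing edge. Its exponent is

$$
\sum_{\sigma\to\sigma^{\mathbf r}}[b(\sigma,\mathbf r)+E(\sigma)]-\sum_\sigma E(\sigma)+E(\sigma_0)+O(u^3).\tag{S4}
$$

By Eq. (15), the first sum depends on the orientation of the tree only at order $u^3$. The smallest exponent is thus $E(\sigma_0)+O(u^3)$ plus a constant independent of $\sigma_0$. Normalizing gives Eq. (16).

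## D. Ground states

We use the method of Luttinger and Tisza [13]. Let $\hat J(\mathbf Q)$ be the Fourier transform of $g^2$. Then

$$
H=\frac1{2V}\sum_{\mathbf Q}\hat J(\mathbf Q)\,|\hat\sigma(\mathbf Q)|^2,\qquad\sum_{\mathbf Q}|\hat\sigma(\mathbf Q)|^2=V^2.
$$

It suffices to show that $\hat J$ has its unique minimum at $\mathbf Q=(\pi,0)$.

Write $L_x=2n$ with $n\ge2$, and define $\theta_k\ge0$ by $\cosh\theta_k=2-\cos k$. At transverse momentum $k$, the Green function on the ring is $\cosh[\theta_k(n-x)]/(2\sinh\theta_k\sinh n\theta_k)$ for $0\le x\le2n$. Taking its centered difference gives $g(0,y)=0$ and, for $0<x<2n$,

$$
g(x,y)=-\frac1{2L_y}\sum_ke^{iky}s_{\theta_k}(x),\qquad s_\theta(x)=\frac{\sinh[\theta(n-x)]}{\sinh n\theta}.
$$

Expressions at $\theta=0$ are understood as limits. It follows that

$$
\hat J(p,q)=\frac1{4L_y}\sum_k\big[C_p(\theta_k,\theta_{q-k})-1\big],\qquad
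C_p(\theta,\theta')=\sum_{x=0}^{2n-1}s_\theta(x)s_{\theta'}(x)\cos px.\tag{S5}
$$

**1. Minimum over $p$.** The product formula for hyperbolic sines gives

$$
C_p=\frac{f_p(c_+)-f_p(c_-)}{2\sinh n\theta\,\sinh n\theta'},\qquad c_\pm=\cosh(\theta\pm\theta'),\tag{S6}
$$

where

$$
f_p(\cosh\alpha)=\sum_{x=0}^{2n-1}\cosh[\alpha(n-x)]\cos px=\frac{\sinh\alpha\,\sinh n\alpha}{\cosh\alpha-\cos p}.
$$

As a function of $c=\cosh\alpha$, the numerator is the polynomial $R(c)=2^{n-1}\prod_{j=0}^n[c-\cos(\pi j/n)]$. For every allowed momentum $p\ne\pi$,

$$
\Phi(c)=f_p(c)-f_\pi(c)=\frac{(1+\cos p)\,R(c)}{(c-\cos p)(c+1)}
$$

is therefore a polynomial of degree $n-1\ge1$. Its leading coefficient is positive, and its roots are simple and at most $1$. Hence $\Phi'>0$ on $[1,\infty)$.

Since $c_+-c_-=2\sinh\theta\sinh\theta'$, the mean value theorem gives, for some $c_*\ge1$,

$$
C_p-C_\pi=\Phi'(c_*)\,\frac{\sinh\theta\,\sinh\theta'}{\sinh n\theta\,\sinh n\theta'}>0.
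$$

Thus $\hat J(p,q)>\hat J(\pi,q)$ for $p\ne\pi$.

**2. Minimum over $q$.** Put $c=\cosh\theta$ and $\chi=\tanh\theta/\tanh n\theta$, and define $c'$ and $\chi'$ in the same way from $\theta'$. We insert

$$
f_\pi(\cosh\alpha)=\tanh\frac\alpha2\,\sinh n\alpha,\qquad
\tanh\frac{\theta\pm\theta'}2=\frac{\sinh\theta\pm\sinh\theta'}{c+c'}
$$

into Eq. (S6) and obtain

$$
C_\pi=\frac{c\chi+c'\chi'}{c+c'}=\frac{\chi+\chi'}2+\frac{(c-c')(\chi-\chi')}{2(c+c')}.\tag{S7}
$$

The function $\chi$ increases strictly, because

$$
\frac{d\ln\chi}{d\theta}=\frac2{\sinh2\theta}-\frac{2n}{\sinh2n\theta}>0.
$$

The last term of Eq. (S7) is therefore nonnegative, and it vanishes only for $\theta=\theta'$.

In Eq. (S5), the sum of $(\chi+\chi')/2$ over $k$ does not depend on $q$. The sum of the last term vanishes for $q=0$. It is positive for $q\ne0$, as the term $k=0$ shows. The unique minimum of $\hat J$ is thus at $(\pi,0)$, and the only patterns supported on that mode are those of Eq. (17).
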